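\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathbb L}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Wg}{\operatorname{Wg}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title{A KPZ limit for entanglement growth in random unitary circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

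\begin{document}
\maketitle

\begin{abstract}
For the one-dimensional brickwork circuit with Haar-distributed gates and local dimension $q$, we prove that the second R\'enyi entropy converges to the KPZ equation as $q\to\infty$, at times of order $q^8$ and distances of order $q^4$. We also treat the long-time regime at fixed $q$. For every $q\ge2$ the entropy grows at a rate strictly larger than the decay rate of the mean purity, and the excess rate of the mean entropy is $(1+o(1))/(384q^8)$ for large $q$. These results confirm replica predictions of Zhou and Nahum.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Background and motivation}
A \emph{random unitary circuit} evolves a chain of quantum spins by applying independent random gates to neighboring pairs. It is the standard model of chaotic quantum dynamics without conservation laws \cite{FKNV}. Its basic observable is the entanglement entropy across a cut, which is a random function of time and of the position of the cut.

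Nahum, Ruhman, Vijay and Haah \cite{NRVH} conjectured that this function grows like an interface in the Kardar--Parisi--Zhang (KPZ) class. They derived this at infinite local dimension for circuits whose gates are placed at random. There the entropy is the size of a minimal cut through a random network.

In the brickwork circuit the positions of the gates are fixed. The minimal cut is then deterministic, and any KPZ behavior has to come from the gates themselves. The mean of the purity $e^{-S}$, where $S$ is the second R\'enyi entropy, is known exactly \cite{NVH,KRPS}. Zhou and Nahum \cite{ZN} wrote the higher moments as partition functions of permutation-valued spins, a model later used to study unitary designs \cite{HJ}. They found that its domain walls attract with strength of order $q^{-4}$. By the replica trick they predicted KPZ fluctuations from times of order $q^8$ onward, and a correction $1/(384q^8)$ to the growth rate of $S$. To our knowledge, neither prediction has been proved, and it was not known for any $q$ that the correction is nonzero.

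For classical models, weak-noise convergence to the KPZ equation goes back to \cite{BG,AKQ}, and approaches through moments were developed in \cite{Tsa,Par}. Drillick, Hou and Parekh \cite{DHP} recently gave a general method for \emph{linear stochastic flows} in the plane. They represent the moments as exponential functionals of a Markov chain of particles, split trajectories by collision pattern, and show that only pair collisions affect the limit.

The purity is not a linear stochastic flow. It is not a Markov process, and the weights in its moment expansion have both signs. We show that the method can still be carried out, with domain walls as the particles.

\subsection{The circuit and the KPZ equation}

\begin{defn}[Brickwork circuit]
Fix an integer $q\ge2$. Place a copy of $\mathbb C^q$ at each \emph{site} $i\in\Z+\frac12$, and call the integers \emph{bonds}. Let $\LL=\{(t,x)\in\Z_{\ge0}\times\Z:t+x\text{ even}\}$. For $(t,x)\in\LL$ with $t\ge1$, let $U_{t,x}$ be independent Haar unitaries on $\mathbb C^q\otimes\mathbb C^q$, acting on the sites $x\pm\frac12$. Let $\psi_0$ be a deterministic product of unit vectors, and put $\psi_t=(\bigotimes_xU_{t,x})\psi_{t-1}$. If $\rho$ is the reduced density matrix of $\psi_t$ on the sites to the left of $x$, the \emph{purity} and the \emph{second R\'enyi entropy} are
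\[
P_t(x)=\Tr\rho^2,\qquad S_t(x)=-\log P_t(x).
\]
\end{defn}

Gates outside the backward light cone cancel, so every quantity below can be computed on a long finite chain. If $t\ge 1$ and $(t,x)\notin\LL$, then $P_t(x)=P_{t-1}(x)$. Set
\[
K=\frac q{q^2+1},\qquad v_q=-\log(2K),\qquad Z_t(x)=(2K)^{-t}P_t(x)\quad\text{for }(t,x)\in\LL.
\]
The formula of \cite{NVH,KRPS} says that $\E Z_t(x)=1$. By Jensen's inequality, $\E S_t(x)\ge v_qt$ on $\LL$.

\begin{defn}[KPZ equation]
For $\beta>0$, let $\mathcal Z_\beta$ be the mild solution of
\[
\partial_T\mathcal Z=\tfrac12\partial_X^2\mathcal Z+\beta\mathcal Z\dot W,\qquad\mathcal Z(0,\cdot)=1,
\]
where $\dot W$ is space-time white noise. It is continuous and strictly positive \cite{Mue}. The function $h=-\log\mathcal Z_\beta$ is the Hopf--Cole solution of $\partial_Th=\frac12\partial_X^2h-\frac12(\partial_Xh)^2-\beta\dot W$ with flat initial data.
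\end{defn}

\subsection{Results}
Functions on $\LL$ are extended by linear interpolation on a fixed periodic triangulation.

\begin{thm}[Main result: fluctuations]\label{main1}
For $(q^8T,q^4X)\in\LL$, let $h_q(T,X)=S_{q^8T}(q^4X)-v_qq^8T$. As $q\to\infty$, the field $h_q$ converges in law to $-\log\mathcal Z_{1/2}$, in the topology of locally uniform convergence on $[0,\infty)\times\R$.
\end{thm}

By \cite{Vir,QS}, the variable $2T^{-1/3}(\log\mathcal Z_1(T,0)+T/24)$ converges to the GOE Tracy--Widom law. Also $\mathcal Z_{1/2}(T,0)$ has the law of $\mathcal Z_1(T/16,0)$. This gives the following consequence.

\begin{cor}
As $q\to\infty$ and then $T\to\infty$, the variable $(T/128)^{-1/3}\big(T/384-h_q(T,0)\big)$ converges in law to the GOE Tracy--Widom distribution.
\end{cor}

Our second theorem takes the limits in the opposite order.

\begin{thm}[Main result: growth rate]\label{main2}
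Let $\underline v_q$ and $\overline v_q$ be the lower and upper limits of $\E S_t(0)/t$ as $t\to\infty$.
\begin{enumerate}
\item For every $q\ge2$ there is $a_q>0$ such that $\liminf_tS_t(0)/t\ge v_q+a_q$ almost surely. In particular $\underline v_q>v_q$.
\item As $q\to\infty$, both $\underline v_q$ and $\overline v_q$ equal
\[
\log\frac{q^2+1}{2q}+\frac{1+o(1)}{384\,q^8}.
\]
\end{enumerate}
\end{thm}

\subsection{Proof ideas and open questions}
As in \cite{DHP}, we represent the $k$th moment by $k$ particles that move independently except at collisions. Here a collision can also send the system into an excited state with additional domain walls. Entering such a state costs $q^{-2}$, and so does each step taken from it. The whole effect of a collision is therefore $O(q^{-4})$, and the signs of the weights can be ignored in upper bounds. This controls all moments up to times of order $q^8$. The spin model and the order $q^{-4}$ are due to \cite{ZN}.

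Since space is one-dimensional, we identify the limit by a martingale problem. The noise added by one gate has variance given by a Hilbert--Schmidt norm. This norm is at least its component in one explicit direction, and the second moment shows that the remainder has small mean. The remainder is nonnegative, so it is small in $L^1$.

The same inequality shows that the circuit is more random, in the convex order, than an actual linear stochastic flow. This gives the lower bounds in Theorem \ref{main2}. Convex comparison of polymers appears in \cite{Jun}, and our coarse graining follows \cite{CV,Lac,Nak}. For the upper bound we replace the circuit by a directed polymer one layer at a time.

We do not prove the fluctuation exponent $1/3$ at fixed $q$, nor that $\underline v_q=\overline v_q$. Fluctuations of the von Neumann entropy and of the higher R\'enyi entropies also remain open.

\medskip\noindent\textbf{Outline.} Section \ref{s2} gives the representation of the moments. Section \ref{s3} studies a single gate. Sections \ref{s4} and \ref{s5} prove Theorems \ref{main1} and \ref{main2}.

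\medskip\noindent\textbf{Notation.} The $\sigma$-field $\F_t$ is generated by the gates up to time $t$. We write $pf(x)=\frac12(f(x-1)+f(x+1))$, and $p_t(x)$ for the kernel of $p^t$. For operators and tensors, $\|\cdot\|$ is the Hilbert--Schmidt norm. For random variables, $\|\cdot\|_k$ is the $L^k$ norm. Constants $C$ may depend on the order $k$ of a moment and on a macroscopic time horizon $T$, but not on $q$. Asymptotic estimates are asserted for $q\ge q_0(k)$.

\section{The Markov representation of the moments}\label{s2}

\subsection{Domain walls}
Fix $k\ge1$ and $n=2k$. A permutation in $\mathfrak S_n$ acts on the $n$th tensor power of a Hilbert space. Let $e$ be the identity, $\tau_j=(2j-1\;2j)$, and $\pi=\tau_1\cdots\tau_k$. Let $d(a,b)$ be the least number of transpositions with product $ab^{-1}$.

We say that $c$ lies \emph{between} $a$ and $b$ if $d(a,c)+d(c,b)=d(a,b)$. Otherwise the left side is at least $d(a,b)+2$, by parity. In a shortest factorization each transposition merges two cycles. Hence, if $ab^{-1}$ is a product of disjoint transpositions, then $c$ lies between $a$ and $b$ exactly when $cb^{-1}$ is a product of some of them.

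\begin{defn}
A \emph{configuration at time $t$} is a map $\sigma$ from sites to $\mathfrak S_n$, equal to $\pi$ far to the left and to $e$ far to the right, such that $\sigma_{x-1/2}\ne\sigma_{x+1/2}$ only if $(t,x)\in\LL$. A bond where these values differ is a \emph{wall}. The \emph{excess} of $\sigma$ is
\[
r(\sigma)=\sum_xd(\sigma_{x-1/2},\sigma_{x+1/2})-k\in2\Z_{\ge0}.
\]
We call $\sigma$ \emph{minimal} if $r(\sigma)=0$ and \emph{excited} otherwise. Finally, put
\[
M_t(\sigma)=(2K)^{-kt}\Big\langle\psi_t^{\otimes n},\Big(\bigotimes_i\sigma_i\Big)\psi_t^{\otimes n}\Big\rangle.
\]
\end{defn}

The minimal configurations are exactly $\sigma^\x_i=\prod_{j:x_j>i}\tau_j$, where $\x=(x_1,\dots,x_k)$ and $(t,x_j)\in\LL$. The purity of a region is the expectation of the swap operator on that region, so
\[
M_t(\sigma^\x)=\prod_{j=1}^kZ_t(x_j).
\]
Since $\psi_0$ is a product state, $M_0\equiv1$.

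\subsection{The transition weights}
We use the Weingarten formula \cite{CS}. If $U$ is Haar on $\mathbb C^{q^2}$ and $q^2\ge n$, then
\begin{equation}\label{wg}
\begin{gathered}
\E\big[U^{*\otimes n}AU^{\otimes n}\big]=\sum_{g,c\in\mathfrak S_n}\Wg(g^{-1}c)\Tr(g^{-1}A)\,c,\\
\Wg(g^{-1}c)=q^{-2n-2d(g,c)}\big(\mathrm{Moeb}(g^{-1}c)+O(q^{-4})\big).
\end{gathered}
\end{equation}
Here $\mathrm{Moeb}$ does not depend on $q$. It equals $1$ at the identity and $-1$ at transpositions. The permutation operators are linearly independent, so we may define $J$ by
\[
\E\big[U^{*\otimes n}(a\otimes b)U^{\otimes n}\big]=\sum_cJ(a,b;c)\,c\otimes c,
\]
where the two factors act on the two sites of the gate.

\begin{lem}\label{J}
The weights have the following properties.
\begin{enumerate}
\item $|J(a,b;c)|\le Cq^{-d(a,c)-d(c,b)}$.
\item $J(a,b;c)=0$ unless $cb^{-1}$ fixes every point fixed by $ab^{-1}$. Moreover $J(a,a;a)=1$, and $J(a,b;a)=J(a,b;b)=K$ if $d(a,b)=1$.
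\item If $ab^{-1}$ is a product of $m$ disjoint transpositions and $c$ lies between $a$ and $b$, then $J(a,b;c)=K^m(1+O(q^{-4}))$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{wg},
\[
J(a,b;c)=\sum_gq^{-d(g,a)-d(g,b)-2d(g,c)}\big(\mathrm{Moeb}(g^{-1}c)+O(q^{-4})\big).
\]
The triangle inequality gives (1). In case (3), the smallest exponent is $m$, attained at $g=c$. The exponent $m+2$ is attained by the $m$ permutations that lie between $a$ and $b$ and are adjacent to $c$. All other exponents are at least $m+4$. Thus $J=q^{-m}(1-mq^{-2}+O(q^{-4}))$, which is (3).

For (2), write $a\otimes b=(ab^{-1}\otimes e)(b\otimes b)$. The second factor commutes with $U^{\otimes n}$, and the copies of $U$ on the replicas fixed by $ab^{-1}$ cancel. For a transposition we are left with two replicas, and the average has the form $\alpha+\alpha'\tau_1\otimes\tau_1$. Taking traces against $1$ and $\tau_1\otimes\tau_1$ gives $q^3=\alpha q^4+\alpha'q^2=\alpha q^2+\alpha'q^4$. Hence $\alpha=\alpha'=K$.
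\end{proof}

Average over the gates of layer $t$. This replaces the values $(a,b)$ of $\sigma$ on each gate by $(c,c)$, and produces a configuration $\sigma'$ at time $t-1$. Its walls are within distance one of those of $\sigma$. We obtain the finite sum
\begin{equation}\label{Q}
\E[M_t(\sigma)\mid\F_{t-1}]=\sum_{\sigma'}Q(\sigma,\sigma')M_{t-1}(\sigma'),\qquad Q(\sigma,\sigma')=(2K)^{-k}\prod_{\text{gates}}J(a,b;c).
\end{equation}
Let $\ind_{\rm col}(\x)$ be the indicator that two coordinates of $\x$ coincide.

\begin{prop}[Markov representation]\label{rep}
If $\sigma$ is excited, then
\begin{equation}\label{exc}
\sum_{\sigma'}|Q(\sigma,\sigma')|\le C(C/q)^{r(\sigma)}\le C'q^{-2}.
\end{equation}
For minimal configurations,
\begin{equation}\label{min}
\begin{gathered}
Q(\sigma^\x,\sigma^\y)=\big(1+O(q^{-4})\ind_{\rm col}(\x)\big)\prod_jp_1(x_j-y_j),\\
\sum_{\sigma'\text{ excited}}|Q(\sigma^\x,\sigma')|\le Cq^{-2}\ind_{\rm col}(\x).
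\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
A gate without a wall has weight one. A gate with a wall has $\sum_c|J(a,b;c)|\le Cq^{-d(a,b)}$. There are at most $k+r(\sigma)$ walls and $(2K)^{-1}\le q$, which gives \eqref{exc}.

Now let $\sigma=\sigma^\x$. Choosing $c$ between $a$ and $b$ at every gate amounts to moving each $x_j$ by $\pm1$. The weight of such a choice is given by Lemma \ref{J}(2) and (3). Suppose instead that some gate has $J(a,b;c)\ne0$ with $c$ not between $a$ and $b$. By Lemma \ref{J}(2), this gate carries at least two of the $x_j$, and $c$ is not in the group generated by the $\tau_j$. So $\sigma'$ is excited, and Lemma \ref{J}(1) gives the additional factor $q^{-2}$.
\end{proof}

For $k=1$ there are no collisions, and for every $q\ge2$ we get
\begin{equation}\label{she}
Z_t=pZ_{t-1}+\xi_t,\qquad\E[\xi_t(x)\mid\F_{t-1}]=0.
\end{equation}
The variable $\xi_t(x)$ depends only on $\psi_{t-1}$ and $U_{t,x}$. Hence these variables are conditionally independent for distinct $x$.

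\subsection{Moment bounds}

\begin{prop}\label{mom}
For $t\le Tq^8$ we have $\E Z_t(x)^k\le C$. If also $t\ge1$ and $\sigma$ is excited, then $|\E M_t(\sigma)|\le C(C/q)^{r(\sigma)}$.
\end{prop}

\begin{proof}
Put $N=q^8$. Let $G_t<\infty$ be the supremum of $|\E M_s(\sigma)|$ over $s\le t$ and all $\sigma$. By \eqref{exc}, an excited $\sigma$ and $t\ge1$ satisfy
\begin{equation}\label{exc2}
|\E M_t(\sigma)|\le C(C/q)^{r(\sigma)}G_{t-1}\le G_{t-1}.
\end{equation}
Let $u_t(\x)=\E M_t(\sigma^\x)$. By \eqref{min} and \eqref{exc2}, we have $u_t=p^{\otimes k}u_{t-1}+\epsilon_t$, where $|\epsilon_1|\le Cq^{-2}$ and $|\epsilon_t|\le Cq^{-4}G_{t-1}\ind_{\rm col}$ for $t\ge2$. Among $k$ independent simple random walks, two coincide at time $j-1$ with probability at most $Cj^{-1/2}$. Therefore
\begin{equation}\label{gron}
u_t(\x)\le2+CN^{-1/2}\sum_{j=1}^tj^{-1/2}G_{t-j}.
\end{equation}
We have $\sum_{j\ge1}j^{-1/2}e^{-\lambda j/N}\le2\sqrt{N/\lambda}$. For a large constant $\lambda$, induction on $t$ now gives $G_t\le4e^{\lambda t/N}$. Together with \eqref{exc2}, this proves both claims.
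\end{proof}

\section{The noise produced by one gate}\label{s3}

\subsection{A central limit theorem}
Fix $(t,x)\in\LL$ with $t\ge1$. Let $\mathcal H=\mathbb C^q\otimes\mathbb C^q$ be the space of the sites $x\pm\frac12$. On $\mathcal H\otimes\mathcal H$, let $F$ be the full swap and $F_1$ the swap of the two copies of the site $x-\frac12$. Let $F_{\rm left}$ swap the two copies of all sites to the left of $x-1$. Define an $\F_{t-1}$-measurable operator $R$ on $\mathcal H\otimes\mathcal H$ by
\[
\Tr(RO)=\big\langle\psi_{t-1}^{\otimes2},(F_{\rm left}\otimes O)\psi_{t-1}^{\otimes2}\big\rangle\quad\text{for all }O.
\]
It is Hermitian and commutes with $F$. Its traces against $1$, $F_1$ and $F$ are $P_{t-1}(x-1)$, $P_{t-1}(x)$ and $P_{t-1}(x+1)$. With $F^\perp=F_1-K(1+F)$ and $U=U_{t,x}$, we have
\begin{equation}\label{f}
\xi_t(x)=(2K)^{-t}f(U),\qquad f(U)=\Tr\big(R\,U^{*\otimes2}F^\perp U^{\otimes2}\big).
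\end{equation}

An operator on $\mathcal H\otimes\mathcal H$ has two input and two output indices. Let $\mathcal T$ be the space of operators for which all four contractions of one input with one output vanish. This space is invariant under adjoints and under conjugation by $U^{\otimes2}$ and by $F$. The contractions of $F_1$ all equal $q$ times the identity, and those of $1+F$ equal $q^2+1$ times the identity. Hence $F^\perp\in\mathcal T$. It is orthogonal to $1$ and $F$, so $\|F^\perp\|\le\|F_1\|=q^2$.

Let $R^\perp$ be the orthogonal projection of $R$ onto $\mathcal T$. It is Hermitian, it commutes with $F$, and it may replace $R$ in \eqref{f}. Let $\mathsf G$ be a standard Gaussian variable.

\begin{lem}\label{clt}
Put $\mathsf s=\sqrt2\,q^{-2}\|R^\perp\|$. For every $k\ge1$,
\[
\big|\E[f(U)^k\mid\F_{t-1}]-\mathsf s^k\,\E\mathsf G^k\big|\le C\mathsf s^k/q.
\]
\end{lem}

\begin{proof}
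By \eqref{wg}, the conditional moment is
\begin{equation}\label{fk}
\sum_{g,c\in\mathfrak S_{2k}}\Wg(g^{-1}c)\Tr\big(g^{-1}F^{\perp\otimes k}\big)\Tr\big(c\,R^{\perp\otimes k}\big).
\end{equation}
Call the pairs $\{2j-1,2j\}$ \emph{blocks}. If $A\in\mathcal T$, then $\Tr(cA^{\otimes k})=0$ unless $c$ moves every point out of its block. In that case $|\Tr(cA^{\otimes k})|\le\|A\|^k$. Indeed, contracting two tensors along all their shared indices is a matrix product. It does not increase the product of the norms, and it leaves no tensor contracted with itself, so we can iterate.

Suppose that $g$ moves every point out of its block, and expand each copy of $F^\perp$. Every term has the form $(-K)^jq^{\#(g^{-1}a)+\#(g^{-1}b)}$, where $\#$ counts cycles and $a,b$ preserve each block. Neither $g^{-1}a$ nor $g^{-1}b$ has a fixed point, so each has at most $k$ cycles. Terms with $j\ge1$ are thus $O(q^{2k-1})$.

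The term with $j=0$ has $(a,b)=(\pi,e)$. It equals $q^{2k}$ if $g$ and $g^{-1}\pi$ are both involutions, and it is at most $q^{2k-1}$ otherwise. The first case occurs exactly when $g$ is an involution that matches the blocks in pairs. There are $2^{k/2}\E\mathsf G^k$ such permutations. For each of them $\Tr(gR^{\perp\otimes k})=\|R^\perp\|^k$, because $R^\perp$ is Hermitian and commutes with $F$.

Finally, $\Wg(e)=q^{-4k}(1+O(q^{-4}))$, and the other values of $\Wg$ are $O(q^{-4k-2})$. Substituting in \eqref{fk} gives the claim.
\end{proof}

\subsection{Size of the noise}
Write $V_t(x)=\E[\xi_t(x)^2\mid\F_{t-1}]$.

\begin{lem}\label{size}
For $t\ge1$ and even $k$ the following hold.
\begin{enumerate}
\item $Z_t\ge\frac12pZ_{t-1}$.
\item $\E[\xi_t(x)^k\mid\F_{t-1}]\le CV_t(x)^{k/2}$, and $V_t(x)\le Cq^{-2}(pZ_{t-1}(x))^2$.
\item $\|\xi_t(x)\|_k\le Cq^{-2}$ if $2\le t\le Tq^8$.
\end{enumerate}
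\end{lem}

\begin{proof}
A partial trace over one site increases the Hilbert--Schmidt norm by a factor of at most $\sqrt q$. Applying this on each side of the cut gives $P_t(x)\ge P_t(x\pm1)/q=P_{t-1}(x\pm1)/q$. Since $2Kq\le2$, this proves (1).

The first part of (2) follows from Lemma \ref{clt}. For the second, write the density matrix at time $t-1$ of the sites left of $x+1$ as a block matrix $(\rho_{ij})$, indexed by a basis of $\mathcal H$. The entries of $R$ are $\Tr(\rho_{ij}\rho_{i'j'})$. By Cauchy--Schwarz, $\|R\|\le\sum_{i,j}\|\rho_{ij}\|^2=P_{t-1}(x+1)$. Now use Lemma \ref{clt} again.

For (3), let $\sigma^*$ equal $\pi$ to the left of $x-1$, equal $e$ to the right of $x+1$, and equal $(13)(24)(57)(68)\cdots$ on the sites $x\pm\frac12$. This is a configuration at time $t-1$ with excess $k$, and
\begin{equation}\label{Rk}
\|R\|^k=(\Tr R^2)^{k/2}=(2K)^{k(t-1)}M_{t-1}(\sigma^*).
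\end{equation}
Lemma \ref{clt} and Proposition \ref{mom} give $\E\xi_t(x)^k\le C(2K)^{-k}q^{-2k}q^{-k}\le Cq^{-2k}$.
\end{proof}

\subsection{The conditional variance}
Put $\kappa=4K^2\le16/25$. For $t\ge2$ define
\[
L_t(x)=Z_{t-2}(x)-\kappa\,pZ_{t-1}(x),\qquad\Delta_t(x)=q^4(2K)^{-2(t-2)}\|R\|^2-L_t(x)^2.
\]
Since $P_{t-1}(x)=P_{t-2}(x)$, we have
\begin{equation}\label{L}
(2K)^{t-2}|L_t(x)|=|\Tr(RF^\perp)|\le q^2\|R^\perp\|\le q^2\|R\|.
\end{equation}
Thus $\Delta_t(x)\ge0$, and Lemma \ref{clt} with $k=2$ gives
\begin{equation}\label{V}
(1-C/q)L_t(x)^2\le8q^4V_t(x)\le(1+C/q)\big(L_t(x)^2+\Delta_t(x)\big).
\end{equation}

\begin{lem}\label{Delta}
Take $k=2$ and $t\ge2$. There are deterministic numbers $c_\sigma=O(1)$ such that
\[
\E[\Delta_t(x)\mid\F_{t-2}]\le Cq^{-2}\max_{y\in\{x,x\pm2\}}Z_{t-2}(y)^2+\operatorname{Re}\sum_\sigma c_\sigma M_{t-2}(\sigma),
\]
where the sum runs over the excited configurations with walls in $\{x,x\pm2\}$.
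\end{lem}

\begin{proof}
Let $\chi=(13)(24)$. By \eqref{Rk} and \eqref{Q},
\[
q^4(2K)^{-2(t-2)}\E\big[\|R\|^2\mid\F_{t-2}\big]=\sum_{c,c'}q^4J(\pi,\chi;c)J(\chi,e;c')M_{t-2}(\pi|c|c'|e).
\]
Here $(\pi|c|c'|e)$ takes these four values, separated by the bonds $x-2$, $x$ and $x+2$. All coefficients are $O(1)$. The term $(c,c')=(\pi,e)$ equals $(1+O(q^{-2}))Z_{t-2}(x)^2$, by Lemma \ref{J}(3).

The permutations between $\pi$ and $\chi$ are $\pi$, $\chi$ and two $4$-cycles. Those between $\chi$ and $e$ are $\chi$, $(13)$, $(24)$ and $e$. A minimal configuration takes values in $\{e,\tau_1,\tau_2,\pi\}$, so every other minimal term has coefficient $O(q^{-2})$. To finish, note that $\E[L_t(x)^2\mid\F_{t-2}]\ge(Z_{t-2}(x)-\kappa p^2Z_{t-2}(x))^2$ and that $\kappa\le4q^{-2}$.
\end{proof}

\section{Convergence to the KPZ equation}\label{s4}

We state the martingale argument in a form that will be used twice.

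\begin{ass}\label{A}
For $N$ in a sequence tending to infinity, $Z$ is an adapted field on $\LL$ with $Z_0=1$ that satisfies \eqref{she}. The $\xi_t(x)$ are conditionally independent given $\F_{t-1}$, with conditional variances $V_t(x)$. For every $k$ and $T$, uniformly in $x$:
\begin{enumerate}
\item $\|\xi_1(x)\|_k\le CN^{-1/8}$, and $\|\xi_t(x)\|_k\le CN^{-1/4}$ for $2\le t\le TN$;
\item $\E\big|\sqrt NV_t(x)-\frac12\beta^2Z_{t-2}(x)^2\big|\to0$, uniformly for $3\le t\le TN$.
\end{enumerate}
\end{ass}

\begin{prop}\label{crit}
Under Assumption \ref{A}, the field $Z_{NT}(\sqrt NX)$ converges in law to $\mathcal Z_\beta$, locally uniformly.
\end{prop}

\begin{proof}
\textbf{Step 1. Tightness.} We have $Z_t(x)=1+\sum_{s=1}^t\sum_yp_{t-s}(x-y)\xi_s(y)$. Burkholder's inequality gives
\begin{equation}\label{bdg}
\Big\|\sum_{s,y}a_{s,y}\xi_s(y)\Big\|_k^2\le C\sum_{s,y}a_{s,y}^2\|\xi_s(y)\|_k^2\qquad(k\ge2).
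\end{equation}
Since $\sum_yp_j(y)^2\le C(j+1)^{-1/2}$, all moments of $Z_t(x)$ are bounded for $t\le TN$.

Take $(t,x)$ and $(t+u,x+z)$ in $\LL$ with $u\ge0$. By Plancherel's theorem, the sum of the squared differences of their coefficients is at most
\[
C\sqrt u+\int_{-\pi/2}^{\pi/2}\frac{|1-e^{i\omega z}\cos^u\omega|^2}{\sin^2\omega}\,d\omega\le C(|z|+\sqrt u).
\]
Put $\mathsf d=(|z|+\sqrt u)/\sqrt N$, which is at least $N^{-1/2}$ for distinct points. Treating $s=1$ separately, we get
\begin{equation}\label{hol}
\|Z_{t+u}(x+z)-Z_t(x)\|_k\le C(\mathsf d^{1/2}+N^{-1/8})\le C(\mathsf d^{1/2}+\mathsf d^{1/4}).
\end{equation}
Kolmogorov's criterion gives tightness. This step used only item (1).

\step{Step 2. The martingale problem.} For $\phi\in C_c^\infty(\R)$, put $(Z_t,\phi)=2N^{-1/2}\sum_xZ_t(x)\phi(x/\sqrt N)$. By \eqref{she} and Taylor's formula,
\[
(Z_t,\phi)-(Z_0,\phi)-\frac1{2N}\sum_{s<t}(Z_s,\phi'')=\mathcal M_t+o(1),\qquad\mathcal M_t=\frac2{\sqrt N}\sum_{s\le t}\sum_x\phi\Big(\frac x{\sqrt N}\Big)\xi_s(x),
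\]
where the error is small in $L^1$. The martingale $\mathcal M$ has bounded moments of every order, by \eqref{bdg}. By item (2), its bracket equals
\[
2\beta^2N^{-3/2}\sum_{3\le s\le t}\sum_x\phi(x/\sqrt N)^2Z_{s-2}(x)^2
\]
up to an error that vanishes in $L^1$. The lattice $\LL$ has density $1/2$.

So every limit point $\mathcal Z$ is continuous, starts from $1$, and has second moments bounded uniformly in space on bounded time intervals. Moreover, $\int\mathcal Z(T)\phi-\int\phi-\frac12\int_0^T\!\int\mathcal Z\phi''$ is a martingale with bracket $\beta^2\int_0^T\!\int\mathcal Z^2\phi^2$. These properties determine the law of $\mathcal Z_\beta$ \cite[Proposition 4.11]{BG}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $N=q^8$. Item (1) of Assumption \ref{A} follows from Lemma \ref{size}. For $3\le t\le TN$, Lemma \ref{Delta} and Proposition \ref{mom} give $\E\Delta_t(x)\le Cq^{-2}$. Also $\|L_t(x)-Z_{t-2}(x)\|_2\le Cq^{-2}$. Since $\Delta_t(x)\ge 0$, the bounds \eqref{V} yield
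\[
\E\big|q^4V_t(x)-\tfrac18Z_{t-2}(x)^2\big|\le C/q.
\]
This is item (2) with $\beta=1/2$. The limit in Proposition \ref{crit} is continuous and strictly positive, so we may take logarithms.
\end{proof}

\section{The growth rate}\label{s5}

\subsection{Convex comparison}
For centered integrable variables, write $X'\preceq X$ if $\E\varphi(X')\le\E\varphi(X)$ for all convex $\varphi$. This is equivalent to $\E|X'-y|\le\E|X-y|$ for all $y\in\R$. If $X'$ is symmetric, then $\E|X'-y|=\E\max(|X'|,|y|)$, and $aX'\preceq X'$ for $|a|\le1$.

Call a symmetric variable $\eta$, independent of the circuit, \emph{dominated} if $\eta L_t(x)\preceq\xi_t(x)$ conditionally on $\F_{t-1}$, for all $(t,x)\in\LL$ with $t\ge2$.

\begin{lem}\label{dom}
\begin{enumerate}
\item For every $q\ge2$, a uniform variable on $\{\pm\delta\}$ is dominated if $\delta>0$ is small enough.
\item Let $\mathsf G_\Gamma=\max(-\Gamma,\min(\mathsf G,\Gamma))$. For every $\Gamma>0$, the variable $\mathsf G_\Gamma/(\sqrt8\,q^2)$ is dominated if $q$ is large enough.
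\end{enumerate}
\end{lem}

\begin{proof}
The Haar average $R\mapsto\E_U|f(U)|$ is a seminorm on a finite-dimensional space. If it vanishes at $R$, then $f\equiv0$, and $U=1$ gives $\Tr(RF^\perp)=0$. Hence $\E_U|f(U)|\ge c_q|\Tr(RF^\perp)|$ for some $c_q>0$. Any centered $X$ satisfies $\E|X-y|\ge\max(|y|,\frac12\E|X|)$. Now (1) follows from \eqref{f} and \eqref{L}.

For (2) we may assume $\mathsf s>0$. By Lemma \ref{clt}, the conditional law of $f/\mathsf s$ converges to that of $\mathsf G$ in the $1$-Wasserstein distance, uniformly in $R$. For $|y|\le\Gamma$,
\[
\E|\mathsf G-y|-\E|\mathsf G_\Gamma-y|=\E(|\mathsf G|-\Gamma)_+>0.
\]
For $|y|>\Gamma$ we have $\E|\mathsf G_\Gamma-y|=|y|$. Hence $\mathsf G_\Gamma\preceq f/\mathsf s$ for large $q$. Finally, \eqref{L} gives
\[
(2K)^{-t}\mathsf s\ge\sqrt2\,q^{-4}(2K)^{-2}|L_t(x)|\ge|L_t(x)|/(\sqrt8\,q^2).\qedhere
\]
\end{proof}

\subsection{The lower bound}

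\begin{prop}\label{lower}
For $\varepsilon\in(0,1)$ and $\Gamma\ge1$ there is $\delta_0>0$ with the following property. Let $q\ge2$, and let $\eta$ be dominated, with variance $\delta^2\in(0,\delta_0^2]$ and $|\eta|\le\Gamma\delta$. Then almost surely
\[
\liminf_{t\to\infty}\frac{S_t(0)}t\ge v_q+(1-\varepsilon)\frac{(1-\kappa)^4\delta^4}6.
\]
\end{prop}

\begin{proof}
Let $\eta_s(x)$ be independent copies of $\eta$, and let $\iota_s\in\{0,1\}$ be deterministic switches. Consider the linear flow with $Y_0=Y_1=1$ and
\begin{equation}\label{Y}
Y_s=pY_{s-1}+\iota_s\eta_s\,(Y_{s-2}-\kappa\,pY_{s-1}),\qquad s\ge2.
\end{equation}

\step{Step 1. Comparison.} Fix an even $t$ and a concave Lipschitz function $\varphi$ on $\R$. Let $\Phi_s(u,w)$ be the mean of $\varphi(Y_t(0))$ when \eqref{Y} is started from $(Y_{s-1},Y_s)=(u,w)$. This is a concave function of finitely many coordinates.

Replace the variables $\xi_s(x)$ one at a time by $\iota_s\eta_s(x)L_s(x)$. Conditional independence and domination (or Jensen's inequality if $\iota_s=0$) give
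\[
\E[\Phi_s(Z_{s-1},Z_s)\mid\F_{s-1}]\le\Phi_{s-1}(Z_{s-2},Z_{s-1}).
\]
Also $\E\Phi_1(1,Z_1)\le\Phi_1(1,1)$. Therefore
\begin{equation}\label{cx}
\E\varphi(Z_t(0))\le\E\varphi(Y_t(0)).
\end{equation}

\step{Step 2. Positivity.} We may assume $|\eta|\le1/8$. Suppose that $Y_{s-2}\ge0$ and $Y_{s-1}\ge\frac12pY_{s-2}$. Then $pY_{s-1}\ge\frac14Y_{s-2}$. The last factor in \eqref{Y} thus has modulus at most $4pY_{s-1}$, and so $Y_s\ge\frac12pY_{s-1}$. It follows that the flow started from $(w,pw)$ is a positivity-preserving linear function of $w$.

\step{Step 3. The weak-noise limit.} Let $\mathsf n$ be the least even integer with $2(1-\kappa)^2\delta^2\mathsf n\ge1$, and put $N=\mathsf n^2$. Denote by $\bar Y$ the solution with all $\iota_s=1$. Let $\delta\to0$ along any sequence, allowing $\kappa$ and the law of $\eta$ to vary.

By \eqref{bdg}, the quantity $\sup_x\|\bar Y_t(x)\|_k^2$ obeys a recursion of the form \eqref{gron}. So it is bounded for $t\le TN$, which gives item (1) of Assumption \ref{A}. By \eqref{hol}, the last factor in \eqref{Y} equals $(1-\kappa)\bar Y_{s-2}+o(1)$ in $L^2$. This gives item (2) with $\beta=1$. Hence $\bar Y$ converges to $\mathcal Z_1$.

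Let $B_z=[z\mathsf n,(z+1)\mathsf n)$. For $\theta\in(0,1)$ and an integer $T\ge 1$, we deduce that
\begin{equation}\label{box}
\E\Big(\frac1{\mathsf n}\sum_{x\in B_z}\bar Y_{TN}(x)\Big)^\theta\longrightarrow\E\Big(\frac12\int_0^1\mathcal Z_1(T,X)\,dX\Big)^\theta,
\end{equation}
and the left side does not depend on $z$.

To bound the right side, let $\mathsf g$ be the standard Gaussian density. The unit-time propagator from $X$ to $0$ has mean $\mathsf g(X)$ and $L^2$ norm $C\mathsf g(X)$ \cite{AKQ2}. Given the noise up to time $T$, the variable $\mathcal Z_1(T+1,0)$ therefore has mean $\int\mathsf g\,\mathcal Z_1(T)$, and $L^2$ norm at most $C$ times this mean. By the Paley--Zygmund inequality, the right side of \eqref{box} is at most $C\E\mathcal Z_1(T+1,0)^\theta$. By \cite{GL}, for every $\theta>0$,
\begin{equation}\label{GL}
\lim_{T\to\infty}T^{-1}\log\E\mathcal Z_1(T,0)^\theta=(\theta^3-\theta)/24.
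\end{equation}

\step{Step 4. Coarse graining.} Divide $[0,t]$ into blocks of length $\ell=(T+1)N$. Switch the noise off during the first $N+1$ steps of each block, and during the final incomplete block. The complete blocks then act by independent copies of a positivity-preserving linear map $\mathsf H$ with mean $p^\ell$.

Let $u\ge0$ have total mass one and support in $B_0$. Then $p^Nu\le1/\mathsf n$. By Step 2, $\E(\sum_{B_z}\mathsf Hu)^\theta$ is at most the left side of \eqref{box}. We use this bound for $|z|\le T^2$. For the other $z$, the inequalities of Jensen and Hoeffding give the bound $\exp(-\theta(|z|-1)^2/(2T+2))$. In view of \eqref{GL}, we can choose $\theta$ small, then $T$ large, and then $\delta_0$ small, so that for all such $u$,
\[
\sum_z\E\Big(\sum_{B_z}\mathsf Hu\Big)^\theta\le\mathfrak r:=\exp\Big(-\frac{(1-\varepsilon/2)\theta(T+1)}{24}\Big).
\]
The functional $\Psi(u)=\sum_z(\sum_{B_z}u)^\theta$ is subadditive. By translation invariance, $\E\Psi(\mathsf Hu)\le\mathfrak r\Psi(u)$ for every finitely supported $u\ge0$. The value $Y_t(0)$ depends only on the initial data in $[-t,t]$. Hence $\E Y_t(0)^\theta\le(2t+1)\mathfrak r^{\lfloor t/\ell\rfloor}$.

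Apply \eqref{cx} with $\varphi(y)=\min(y,e^{-at})$. For $y\ge0$ we have $\varphi(y)\le e^{-a(1-\theta)t}y^\theta$, so
\[
\P\big(Z_t(0)\ge e^{-at}\big)\le e^{a\theta t}(2t+1)\mathfrak r^{\lfloor t/\ell\rfloor}.
\]
This is summable over even $t$ if $a<(1-\varepsilon/2)/(24N)$. As $\delta\to0$, we have $1/(24N)=(1+o(1))(1-\kappa)^4\delta^4/6$. The Borel--Cantelli lemma completes the proof, since $S_{t+1}(0)=S_t(0)$ for even $t$.
\end{proof}

\subsection{The upper bound}
The annealed estimates of Proposition \ref{mom} are not useful beyond time $q^8$. We need to run the recursion \eqref{Q} against random weights, and this requires nonnegative observables. From now on $k=2$.

\begin{lem}[Mirror configurations]\label{mirror}
For every configuration $\sigma$ at time $t$ there are configurations $\sigma^1$ and $\sigma^2$, with walls among those of $\sigma$, such that for every state
\[
M_t(\sigma^1)\ge0,\qquad M_t(\sigma^2)\ge0,\qquad|M_t(\sigma)|^2\le M_t(\sigma^1)M_t(\sigma^2).
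\]
If $\sigma$ is excited, then so is at least one of $\sigma^1$ and $\sigma^2$.
\end{lem}

\begin{proof}
The number $(2K)^{2t}M_t(\sigma)$ is a contraction of two copies of the tensor $\varrho=(\psi_t\psi_t^*)^{\otimes2}$, one for each block of replicas. First perform the contractions internal to each copy. This gives tensors $A_1$ and $A_2$, and the full contraction has modulus at most $\|A_1\|\|A_2\|$.

Since $\varrho$ is Hermitian, complex conjugation exchanges its inputs and outputs. So $\|A_j\|^2$ is again a contraction of two copies of $\varrho$ that joins outputs to inputs site by site. Thus $\|A_j\|^2=(2K)^{2t}M_t(\sigma^j)$, where $\sigma^j_i$ is a function of $\sigma_i$ that fixes $e$ and $\pi$.

If $\sigma^j$ is minimal, then $A_j$ has no free index, and the restriction of $\sigma$ to the $j$th block has a single wall. If this holds for both $j$, then $\sigma$ is minimal.
\end{proof}

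We call a configuration of the form $\sigma^1$ or $\sigma^2$ a \emph{mirror configuration}.

\begin{prop}\label{upper}
We have $\limsup_{q\to\infty}q^8(\overline v_q-v_q)\le1/384$.
\end{prop}

\begin{proof}
Fix an integer $m\ge1$ and put $\delta^2=(1+1/m)^4/(8q^4)$. Take $q$ large, so that $\delta\le1/2$. Let $\eta_s(x)$ be independent uniform signs, independent of the circuit. For an even $t$, define $H_t=\ind_{\{0\}}$ and $H_{s-1}=p[(1+\delta\eta_s)H_s]$. With $\langle f,g\rangle=\sum_xf(x)g(x)$, set $I_s=\langle Z_s,H_s\rangle$.

Then $I_t=Z_t(0)$. Up to a factor in $[\frac12,\frac32]$, the variable $I_0$ is the point-to-line partition function of a directed polymer with weights $1+\delta\eta$. Nakashima's theorem \cite{Nak} applies to bounded disorder and gives
\begin{equation}\label{nak}
\lim_{t\to\infty}t^{-1}\E\log I_0=-(1+o(1))\delta^4/6\qquad\text{as }\delta\to0.
\end{equation}
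We will show that $\E\log I_t\ge\E\log I_0-C_m$ for $q\ge q_0(m)$. The proposition then follows from \eqref{nak}, by letting $q\to\infty$ and then $m\to\infty$.

\step{Step 1. Replacing one layer.} Put $\bar I_s=\langle pZ_{s-1},H_s\rangle$, and let $\mu_s=H_s\,pZ_{s-1}/\bar I_s$, which is a probability vector. Define
\[
\mathcal O_s=\E\sum_x\mu_s(x)^2,\qquad\mathsf v_s=\sum_xV_s(x)H_s(x)^2/\bar I_s^2.
\]
We have $I_s=\bar I_s(1+u_s)$ and $I_{s-1}=\bar I_s(1+u_s')$, where $u_s=\langle\xi_s,H_s\rangle/\bar I_s$ and $u_s'=\delta\langle\eta_s,\mu_s\rangle$.

Condition on $\F_{s-1}$ and $H_s$. Then $u_s'$ is symmetric, so $\E\log(1+u_s')\le-\frac12\delta^2\mathcal O_s$. The variable $u_s$ is centered with variance $\mathsf v_s$. By Lemma \ref{size}, we have $u_s\ge-\frac12$ and $\mathsf v_s\le Cq^{-2}$, and the conditional fourth moment of $u_s$ is at most $C\mathsf v_s^2$. Taylor's formula gives
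\begin{equation}\label{lind}
\E\log I_t-\E\log I_0\ge\frac12\sum_{s=1}^t\big(\delta^2\mathcal O_s-(1+C/q)\E\mathsf v_s\big).
\end{equation}
The terms with $s\le m+2$ cost at most $C_m$. For $s\ge m+3$, put
\[
E_s(x)=\big(Z_{s-2}(x)-(1+1/m)pZ_{s-1}(x)\big)_+.
\]
Then $|L_s|\le(1+1/m)pZ_{s-1}+E_s$. By \eqref{V},
\begin{equation}\label{vs}
8q^4\,\E\mathsf v_s\le(1+C/q)\Big((1+1/m)^3\mathcal O_s+\E\sum_x\big((1+m)E_s(x)^2+\Delta_s(x)\big)\frac{H_s(x)^2}{\bar I_s^2}\Big).
\end{equation}

\step{Step 2. Weights.} Fix $s\ge m+3$. For $0\le r\le s$ put $\tilde H_r=p^{s-r}H_s$, and for $r<s$ define
\[
w_r(x)=\frac{H_s(x)^2}{\langle Z_r,\tilde H_r\rangle^2},\qquad D_r(x)=\max_{|y-x|\le s-r}Z_r(y),\qquad\gamma_r(x)=\E[D_r(x)^2w_r(x)].
\]
Then $w_{s-1}=H_s^2/\bar I_s^2$. Lemma \ref{size}(1) gives $w_r\le4w_{r-1}$. We claim that
\begin{equation}\label{gam}
\sum_x\gamma_r(x)\le C^{s-r}\mathcal O_{r+1}.
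\end{equation}
Let $j=s-r$. For $(r,y)\in\LL$ with $|y-x|\le j$, we have $H_s(x)\le2^j\tilde H_r(y)$. Moreover,
\[
Z_r(y)\tilde H_r(y)\le\sum_\pm(pZ_r)(y\pm1)\tilde H_{r+1}(y\pm1),\qquad\langle Z_r,\tilde H_r\rangle=\langle pZ_r,\tilde H_{r+1}\rangle.
\]
Since $2^{-j}H_{r+1}\le\tilde H_{r+1}\le2^jH_{r+1}$, these bounds give \eqref{gam}.

\step{Step 3. The term $E_s$.} The binomial formula gives a discrete Li--Yau inequality:
\[
\frac{p_m(z)}{p_{m+2}(z)}=\frac{(m+2)^2-z^2}{(m+1)(m+2)}\le1+\frac1m.
\]
Let $r=s-2-m$. It follows that $p^mZ_r\le(1+1/m)p^{m+2}Z_r$. By \eqref{she} and Lemma \ref{size}(2), the differences $Z_{s-2}(x)-p^mZ_r(x)$ and $pZ_{s-1}(x)-p^{m+2}Z_r(x)$ have conditional second moments at most $C_mq^{-2}D_r(x)^2$, given $\F_r$. Since $w_{s-1}\le4^{m+1}w_r$ and $H_s$ is independent of the circuit,
\begin{equation}\label{Es}
\E[E_s(x)^2w_{s-1}(x)]\le C_mq^{-2}\gamma_{s-2-m}(x).
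\end{equation}

\step{Step 4. The term $\Delta_s$.} Fix $x$. At time $r$, consider only configurations with walls within distance $s-r$ of $x$. Let $\alpha_r$ be the supremum of $\E[M_r(\sigma)w_r(x)]$ over the excited mirror configurations among these. For minimal ones, this expectation is at most $\gamma_r=\gamma_r(x)$. Lemma \ref{mirror} and Cauchy--Schwarz give
\begin{equation}\label{ag}
\E[|M_r(\sigma)|w_r(x)]\le\begin{cases}\alpha_r+\gamma_r&\text{for all }\sigma,\\ \sqrt{\alpha_r(\alpha_r+\gamma_r)}\le q\alpha_r+\gamma_r/q&\text{for excited }\sigma.\end{cases}
\end{equation}
For a mirror configuration we have $M_r(\sigma)\ge0$. So we may bound $w_r$ by $4w_{r-1}$ and then average over layer $r$. By \eqref{Q}, \eqref{exc} and \eqref{ag}, we get $\alpha_r\le Cq^{-2}(\alpha_{r-1}+\gamma_{r-1})$. Since $M_0\equiv1$, we also have $\alpha_0\le\gamma_0$. Hence
\[
\alpha_r\le2\sum_{j=1}^r(Cq^{-2})^j\gamma_{r-j},\qquad r\ge1.
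\]
As $\Delta_s(x)\ge0$, we may likewise bound $w_{s-1}$ by $4w_{s-2}$ and apply Lemma \ref{Delta}. With \eqref{ag}, this gives
\begin{equation}\label{Ds}
\E[\Delta_s(x)w_{s-1}(x)]\le\frac Cq\gamma_{s-2}(x)+Cq\sum_{j=1}^{s-2}(Cq^{-2})^j\gamma_{s-2-j}(x).
\end{equation}

\step{Step 5. Summation.} Sum \eqref{Es} and \eqref{Ds} over $x$ using \eqref{gam}, and then sum over $s$. For large $q$ the series in $j$ is geometric. Substituting in \eqref{vs}, we obtain
\[
\sum_{s=m+3}^t\E\mathsf v_s\le\frac{(1+1/m)^3+C_m/q}{8q^4}\sum_{s=1}^t\mathcal O_s.
\]
By the choice of $\delta$, the right side of \eqref{lind} is at least $-C_m$ for $q\ge q_0(m)$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
Part (1) follows from Lemma \ref{dom}(1) and Proposition \ref{lower}. The statement about $\underline v_q$ follows by Fatou's lemma, since $S_t(0)\ge0$.

For part (2), apply Proposition \ref{lower} to the variable in Lemma \ref{dom}(2). It has variance $\delta^2=\E\mathsf G_\Gamma^2/(8q^4)$, and $\kappa\to0$ as $q\to\infty$. By Fatou's lemma,
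\[
\liminf_{q\to\infty}q^8(\underline v_q-v_q)\ge(1-\varepsilon)\frac{(\E\mathsf G_\Gamma^2)^2}{384}.
\]
Let $\varepsilon\to0$ and $\Gamma\to\infty$. Proposition \ref{upper} gives the matching upper bound.\qed

\end{document}
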